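\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ee}{\mathbf e}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The maximal dimension of a free algebra of meromorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study modular forms for the discriminant kernel of an even lattice of signature $(n,2)$ whose poles lie on an arrangement satisfying Looijenga's condition. We prove that they can form a polynomial algebra only if $n\le 14$. The bound is attained by $2U\oplus E_8\oplus A_4$, where the fifteen generators are the Weierstrass coefficients of a family of K3 surfaces of Picard number six.
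\end{abstract}

\maketitle

\section{Introduction}

The holomorphic modular forms for an arithmetic subgroup of $\mathrm O(n,2)$ with cusps can form a free algebra only if $n\le 10$. This is a theorem of Vinberg and Shvartsman \cite{VS}, and the even unimodular lattice of signature $(10,2)$ shows that it is sharp \cite{HU}. Wang \cite{W} classified the free algebras for groups containing the discriminant kernel of a lattice that splits two hyperbolic planes.

Free algebras are far more plentiful when poles are allowed along an arrangement in the sense of Looijenga \cite{L}. Wang and Williams found eight of them among Hermitian modular forms of degree two \cite{WW1}, and then gave a uniform construction for $147$ root lattices \cite{WW2}. In all these cases the group is a discriminant kernel. Several examples pass the Vinberg--Shvartsman bound, and the largest dimension in which freeness is established there is $13$. In this paper we determine how far the phenomenon extends.

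\begin{theorem}\label{th:bound}
Let $L$ be an even lattice of signature $(n,2)$, and let $H$ be an arrangement satisfying the Looijenga condition. If the algebra $\cM^!_*$ of modular forms for $\widetilde{\mathrm O}^+(L)$ with poles on $H$ is free, then $n\le 14$.
\end{theorem}

There is no assumption on the discriminant or the level of $L$, and $L$ need not split a hyperbolic plane. The bound is sharp.

\begin{theorem}\label{th:example}
Let $L=2U\oplus E_8\oplus A_4$, and let $H$ consist of the hyperplanes $v^\perp$ with $v\in L'$ and $(v,v)=4/5$. Then $H$ satisfies the Looijenga condition, and $\cM^!_*$ is freely generated by the fifteen coefficients of the family of K3 surfaces
\begin{equation}\label{eq:family}
y^2=x^3+(u^4+a_2u^2)x^2+\Big(\sum_{k=3}^{8}b_ku^{8-k}\Big)x+\sum_{k=5}^{12}c_ku^{12-k}.
\end{equation}
The subscripts are the weights. In particular, the Looijenga compactification is a weighted projective space of dimension fourteen.
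\end{theorem}

\begin{table}[htbp]
\caption{Free algebras of large dimension.}
\renewcommand\arraystretch{1.1}
\[
\begin{array}{cccc}
L & n & \text{Generator weights} & \text{Source}\\ \hline
2U\oplus E_8 & 10 & 4,10,12,16,18,22,24,28,30,36,42 & \text{\cite{HU}, no poles}\\
2U\oplus D_{11} & 13 & 1,4,4,6,6,8,8,10,10,12,12,14,16,18 & \text{\cite{WW2}}\\
2U\oplus E_8\oplus A_4 & 14 & 2,3,4,5,5,6,6,7,7,8,8,9,10,11,12 & \text{Theorem \ref{th:example}}\\ \hline
\end{array}
\]
\end{table}

The Looijenga condition cannot be dropped from Theorem \ref{th:bound}; see Remark \ref{rem:15}. Unlike \cite{VS}, we do not treat arithmetic groups other than discriminant kernels, and we do not classify the free algebras in dimension $14$.

The proof of Theorem \ref{th:bound} has three parts. In Section \ref{sec:roots} we extend the necessary condition of \cite{VS} for smoothness at a cusp: each chamber of the arrangement is the imaginary cone of a root basis. In Section \ref{sec:A} we differentiate theta functions with respect to the generators. This produces Jacobi forms of negative index, and their poles exclude short cycles from the Dynkin diagrams. In Section \ref{sec:final} we compare the diagrams on the two sides of a wall. The local coordinates that we use come from Looijenga's invariant theory of generalized root systems \cite{L80}. The constant $12$ in Section \ref{sec:A} is the one in the weight formulas of \cite{WW2}, and the use of repeated quasi-pullbacks to bound pole orders also comes from that paper.

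The proof of Theorem \ref{th:example} follows the established method of recognizing generators as coefficients of a family of K3 surfaces; see \cite{L,V,HU,N,CMW}. Maeda and Nagano \cite{MN} recently applied that method to the algebra of discriminant $-4$ from \cite{WW1}.

\section{Background}

\subsection{Modular forms with poles on an arrangement}

Let $L$ be an even lattice of signature $(n,2)$, $n\ge3$, with dual $L'$. We write $v^2=(v,v)$ and call a lattice vector of norm $2$ a \emph{root}. Let $\cD(L)$ be the associated domain of type IV, $\cA(L)\subset L\otimes\CC$ the cone over it, and $\Gamma=\widetilde{\mathrm O}^+(L)$ the discriminant kernel.

An \emph{arrangement} $H$ is a finite union of $\Gamma$-orbits of hyperplanes $v^\perp$ with $v\in L'$ and $v^2>0$. The \emph{Looijenga condition} says that every one-dimensional intersection of its hyperplanes is positive definite. Equivalently \cite[\S2.1]{WW2}, if an intersection has signature $(d,2)$, then $d\ge1$, and for $d\le2$ it has no rational isotropic subspace of dimension $d$.

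Let $\cA^\circ=\cA(L)\setminus H$. The space $\cM^!_k$ consists of the $\Gamma$-invariant meromorphic functions on $\cA(L)$ that are homogeneous of degree $-k$ and holomorphic on $\cA^\circ$. Under the Looijenga condition the following holds \cite[Theorem 7.4 and Corollary 7.5]{L}.

\smallskip
(L1) \emph{The algebra $\cM^!_*$ is generated by finitely many forms of positive weight. Its spectrum $B$ is normal and contains $\Gamma\backslash\cA^\circ$ as an open subset whose complement has codimension at least two.}

\subsection{The Looijenga compactification near a cusp}

Let $e\in L$ be primitive and isotropic, and put $N=e^\perp/\ZZ e$. This is an even lattice of signature $(n-1,1)$. We realize $\cD(L)$ as the tube $N\otimes\RR+iC$, where $C$ is a cone of vectors of negative norm. The stabilizer of $e$ in $\Gamma$ acts by affine maps, and its group of translations is $N$. The linear parts form a subgroup of finite index in $\mathrm O(N)$ and act trivially on $N'/N$. Hence the reflections among them are exactly the reflections in roots of $N$.

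The hyperplanes of $H$ containing $e$ cut out a locally finite arrangement in $C$. A \emph{flat} is an intersection of these hyperplanes in $N\otimes\RR$ that meets $C$; the whole space is included. The arrangement divides $C$ into relatively open \emph{faces}, each spanning a flat. The open faces are \emph{chambers}. The Looijenga condition implies:
\begin{equation}\label{eq:flats}
\text{every flat has dimension at least two, and those of dimension two are anisotropic over }\QQ.
\end{equation}
For a chamber $\sigma$, let $\Gamma_\sigma$ be the subgroup of $\Gamma$ fixing $e$ and preserving $\sigma$. For $y\in\sigma$, let $U_y$ be the union of the $\Gamma_\sigma$-translates of $\{z:\im z\in y+\sigma\}$. We use the following part of the construction in \cite[\S\S4--7]{L}.

\smallskip
(L2) \emph{For every chamber $\sigma$ there is a point of $B$ near which $B$ is the product of a normal germ $Y_\sigma$ and an open subset of $\CC^\times$, with coordinate $(\cZ,e)$. For $y$ far inside $\sigma$, the sets $\Gamma_\sigma\backslash U_y$ are the complements of the boundary in a fundamental system of neighbourhoods in $Y_\sigma$.}

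\subsection{Diagrams}

Let $\Delta\subset N$ be a set of linearly independent roots whose mutual inner products are nonpositive. We view it as a graph in which $\alpha$ and $\beta$ are joined by $-(\alpha,\beta)$ edges. The \emph{fundamental weights} $\omega_\alpha$ form the dual basis of its span. For $z$ in the span we write $z=\sum z_\alpha\alpha$, and we call $z$ \emph{dominant} if all $(z,\alpha)\ge0$.

We use the standard facts in \cite[Chapters 3--5]{K}. A connected $\Delta$ is finite, affine or Lorentzian. In the last case there is a vector $y$ with $y_\alpha>0$ and $(y,\alpha)<0$ for all $\alpha$, and if there are no multiple edges then $\Delta$ properly contains an affine diagram. The stabilizer of a dominant vector in the Weyl group is generated by the simple reflections fixing it.

Let $\Theta\subset\Delta$ be affine, with null vector $\delta=\sum t_\mu\mu$. The $t_\mu$ are its \emph{marks}. The \emph{level} of a vector is $\ell(y)=-(y,\delta)$. If $\ell(y)\neq0$, its \emph{position} $\pos y$ is the class of $y/\ell(y)$ in the Euclidean affine space $\{\ell=1\}/\RR\delta$. For a root $x$ orthogonal to $\omega_\mu$, with $\mu\in\Theta$ and $\ell(x)\ne0$, this gives
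\begin{equation}\label{eq:dist}
\omega_\mu^2=t_\mu^2\big(|\pos x-\pos\omega_\mu|^2-2/\ell(x)^2\big).
\end{equation}
The components of positions in the directions spanned by $\Theta$ are governed by the alcove of $\Theta$, with vertices $\xi_\mu$. The component of $\pos\omega_\mu$ is $\xi_\mu$. The component of a node whose only neighbour in $\Theta$ is $\nu$ is $\xi_\nu$. If $\Theta$ is a cycle of length $g$ and $\mu,\nu$ are $d$ steps apart, then
\[
|\xi_\mu-\xi_\nu|^2=f(d):=d(g-d)/g.
\]

\section{A free algebra on fifteen generators}

\begin{proof}[Proof of Theorem \ref{th:example}]
We have $L'/L\cong\ZZ/5$, and vectors of norm $4/5$ lie in one pair of opposite classes. Choose their signs so that they lie in the same class. If two distinct such vectors span a positive definite space, their inner product is $-1/5$. Five vectors with these inner products have a singular Gram matrix. So an intersection of hyperplanes that meets $\cD(L)$ has codimension at most four, and the Looijenga condition holds.

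The complement of $L(-1)$ in the K3 lattice is $U\oplus A_4(-1)$. By the Torelli theorem and the surjectivity of the period map \cite{D}, the space $\Gamma\backslash\cA(L)$ classifies the following data: an elliptic K3 surface with a section, a nonzero holomorphic $2$-form $\Omega$, and an embedding of $A_4$ in the root system $R$ of one fibre, up to the Weyl group of $R$.

The period lies on $H$ exactly when some root of $R$ has a projection of norm $6/5$ to $A_4'$. This happens exactly when $R$ is of type $D$ or $E$. Off $H$, the fibre therefore has type $I_j$ with $j\ge5$. There are then two Weyl orbits of embeddings of $A_4$. They correspond to the two orientations of the fibre, that is, to the two branches at the node of its Weierstrass model.

Put this fibre at $u=\infty$, and write the surface as $y^2=x^3+A(u)x^2+A_1(u)x+A_0(u)$, with degrees at most $4,8,12$. Move the critical point of the cubic near the node to $x=0$, to order three in $1/u$. The condition on the fibre then becomes
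\[
\deg A=4,\qquad \deg A_1\le5,\qquad \deg A_0\le7.
\]
The coordinate changes preserving this shape are scalings, translations of $u$, and substitutions $x\mapsto x+\xi(u)$ with $\deg\xi\le1$. They bring the equation to the form \eqref{eq:family}. The result is unique if we require that $\Omega=du\wedge dx/y$ and that the chosen branch is $y\sim u^2x$.

Conversely, \eqref{eq:family} defines such a K3 surface unless the equation is nonminimal at a finite point or its discriminant vanishes identically. In the first case, after translating $u$ and $x$, the polynomials $A,A_1,A_0$ are divisible by $u^2,u^4,u^6$. This leaves six parameters. In the second case the cubic is $(x-\xi)^2(x+A^*)$ with $\deg\xi\le1$ and $A^*$ monic of degree four, which leaves three parameters after translating.

So the period map is a holomorphic bijection onto $\Gamma\backslash\cA^\circ$ from the complement in $\CC^{15}$ of a subvariety of dimension at most six. Both spaces are normal, so it is an isomorphism. Multiplying the coefficient with subscript $k$ by $t^k$ amounts to the substitution $(u,x,y)\mapsto(tu,t^4x,t^6y)$, and it multiplies the periods by $t^{-1}$. By (L1) and Hartogs' theorem, $\cM^!_k$ is the space of all holomorphic functions of degree $-k$ on $\Gamma\backslash\cA^\circ$. By Hartogs' theorem on $\CC^{15}$, these are the polynomials of weight $k$ in the coefficients.
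\end{proof}

\begin{remark}\label{rem:15}
The same argument applies to $L=2U\oplus E_7\oplus D_6$, with $n=15$ and polarization $U\oplus3A_1(-1)$. Let $H$ be the locus where two of the three marked roots lie in one fibre. This is an arrangement, since it is the locus where some root of the fibres is orthogonal to at most one of the three.

Off $H$, put the three fibres at $0,1,\infty$. With $p=u(u-1)$, the surface is
\[
y^2=x^3+Ax^2+pA_1x+p^2A_0,
\]
where $A,A_1,A_0$ have degrees at most $4,5,6$. The equation is unique up to $x\mapsto x+p\xi$ with $\deg\xi\le1$, which removes two coefficients of $A$. The degenerate equations again have codimension at least two, and the coefficients are meromorphic along $H$ because the period map is algebraic. Thus $\cM^!_*$ is free on three forms of weight $2$, six of weight $4$ and seven of weight $6$. By Theorem \ref{th:bound}, this arrangement violates the Looijenga condition.
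\end{remark}

\section{Root bases at the cusps}\label{sec:roots}

From now on $H$ satisfies the Looijenga condition and $\cM^!_*=\CC[f_0,\dots,f_n]$ is free. In particular, every $Y_\sigma$ is smooth.

Let $\sigma$ be a face spanning the flat $F$. Let $W_\sigma$ be generated by the reflections in those roots of $N\cap F$ whose mirrors meet $\sigma$. It preserves $\sigma$. A \emph{diagram of $\sigma$} is the set of simple roots of a Weyl chamber of $W_\sigma$ in $C\cap F$, with signs chosen so that the roots are negative on that Weyl chamber. We write $\ee(x)=e^{2\pi ix}$.

\begin{prop}\label{prop:basis}
Let $\Delta$ be a diagram of $\sigma$.
\begin{itemize}
\item[(i)] $\Delta$ is connected and is a $\ZZ$-basis of $N\cap F$.
\item[(ii)] The closure of $\sigma$ in $C$ consists of the $y\in C\cap F$ whose $W_\sigma$-orbit lies in the cone spanned by $\Delta$. In particular, every $\omega_\alpha$ is nonnegative on $\sigma$.
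\item[(iii)] Every diagram of a facet of $\sigma$ extends, by one node $\alpha$, to a diagram of $\sigma$, and $\omega_\alpha$ is then the primitive inward normal of the facet. Conversely, every connected Lorentzian subset of $\Delta$ is a diagram of a face of $\sigma$.
\item[(iv)] If $\sigma$ is a chamber, then, after a real shift of the origin, the sums $S_\alpha=\sum_{\lambda\in W_\sigma\omega_\alpha}\ee((\lambda,z))$ for $\alpha\in\Delta$ are local coordinates on $Y_\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: diagrams of chambers are bases.} Let $\sigma$ be a chamber. Adding a large multiple of $iy$ moves any compact subset of $U_y$, within $U_y$, into the convex set $\{\im z\in y+\sigma\}$. So $U_y$ is contractible. For $y'$ far enough inside $\sigma$, the map $\Gamma_\sigma\backslash U_{y'}\to\Gamma_\sigma\backslash U_y$ factors through a ball with an analytic subset of codimension at least two removed. Such a space has $\pi_1=0$ and $H^2=0$. This has two consequences.

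First, let $\Gamma'\subset\Gamma_\sigma$ be generated by the affine reflections. The map $\Gamma'\backslash U_y\to\Gamma_\sigma\backslash U_y$ is a covering outside codimension two, and this covering is trivial over the image of $U_{y'}$. Since $U_{y'}$ is connected and $\Gamma_\sigma$-invariant, we get $\Gamma'=\Gamma_\sigma$. In particular, the linear image of $\Gamma_\sigma$ is $W=W_\sigma$.

Second, $H^2(\Gamma_\sigma,\QQ)=0$, because this is the cohomology of both quotients. We have $H^i(W,\QQ)=0$ for $i>0$, since $W\backslash\sigma$ is homeomorphic to a convex set. The Hochschild--Serre spectral sequence of $N\subset\Gamma_\sigma$ now gives $H^1(W,N\otimes\QQ)=0$.

For arbitrary rational numbers $a_\alpha$, the reflections in the affine hyperplanes $(z,\alpha)=a_\alpha$, $\alpha\in\Delta$, satisfy the Coxeter relations of $W$. Indeed, each relation involves at most two independent roots. These reflections therefore define a cocycle, and so they have a common fixed point. Hence $\Delta$ is linearly independent.

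Choose an origin fixed by lifts to $\Gamma_\sigma$ of the simple reflections. Every affine reflection of $\Gamma_\sigma$ then lies in $W\ltimes\ZZ\Delta$. So $\Gamma_\sigma=W\ltimes\ZZ\Delta$ and $N=\ZZ\Delta$.

\emph{Step 2: there are no invariant vectors.} For any face $\sigma$, let $G_\sigma$ be the group of linear parts that preserve $\sigma$ and fix $F^\perp$ pointwise. We claim that no subgroup of finite index in $G_\sigma$ fixes a nonzero vector of $F$.

If $\sigma=C\cap F$, then $G_\sigma$ has finite index in $\mathrm O(N\cap F)$, and the claim follows from \eqref{eq:flats}. Otherwise $\dim F\ge3$. The arrangement induced in $F$ is then invariant under a lattice of the hyperbolic space, so it meets every open half-space. By induction, a fixed vector is orthogonal to every facet of $\sigma$. This would make $\sigma$ a half-space, which is impossible.

\emph{Step 3: passing to facets.} Suppose that $G_\sigma=W_\sigma$ and that the diagrams of $\sigma$ are bases. This holds for chambers by Step 1. Let $\sigma'$ be a facet, with primitive inward normal $v\in(N\cap F)'$.

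The orbit of $v$ takes positive integer values at a lattice point of $\sigma$. Minimizing this value shows that $v$ is dominant for some diagram $\Delta$. So $G_{\sigma'}$, which is the stabilizer of $v$, is generated by the reflections in $\Delta\cap v^\perp$. By Step 2 these roots span $v^\perp$. Hence $v=\omega_\alpha$ for some $\alpha$, we have $G_{\sigma'}=W_{\sigma'}$, and $\Delta\setminus\{\alpha\}$ is a diagram of $\sigma'$.

A disconnected diagram would have a finite component, contrary to Step 2. This proves (i) and the first half of (iii).

\emph{Step 4: the imaginary cone.} Let $I$ be the set described in (ii). It is closed in $C$, convex and $W_\sigma$-invariant. It contains every $y\in C$ in the cone of $\Delta$ for which $-y$ is dominant. If $\sigma=C\cap F$, it follows that $I=\sigma$.

Otherwise, $I$ contains every facet, by induction and Step 3. Since $\sigma$ contains no half-space, it lies in the closed convex hull of its facets. Thus $\sigma\subset I$. The inward normals of the facets are conjugates of fundamental weights, so $I\subset\overline\sigma$. This proves (ii).

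If $\Delta\setminus\{\alpha\}$ is connected and Lorentzian, then $I$ contains an open subset of $\omega_\alpha^\perp$, which must lie in a facet. Removing one node at a time completes the proof of (iii).

\emph{Step 5: coordinates.} By (ii), the $S_\alpha$ converge and lie in the maximal ideal of $Y_\sigma$. A holomorphic germ on $Y_\sigma$ is a $W$-invariant Fourier series supported in the dual cone of $\sigma$. The orbit sum of a dominant weight $\sum a_\alpha\omega_\alpha$ equals $\prod S_\alpha^{a_\alpha}$ up to terms of higher order. So every germ is a formal power series in the $S_\alpha$, and the $S_\alpha$ form a basis of the cotangent space.
\end{proof}

Below, \emph{diagram} means a diagram of any face, for any choice of $e$.

Let $\delta\in N\cap\overline C$ be primitive and isotropic. Let $J\subset L$ be the corresponding primitive isotropic plane, and put $K=J^\perp/J$. Let $K_1\subset K\otimes\RR$ be spanned by the normals of the hyperplanes containing $J$, and let $K_0$ be its orthogonal complement. A reflection in a root of $K$ lifts to $\Gamma$ and preserves $K_1$. So each root of $K$ lies in $K_0$ or in $K_1$. We use the notation
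\[
m=\dim K_0,\qquad r=\dim K_1=n-2-m,\qquad \Phi=\{\text{roots of }K\text{ in }K_1\},
\]
and we let $\Lambda$ be the projection of $K$ to $K_1$.

\begin{lemma}\label{lem:cusp}
Every flat containing $\delta$ is spanned by a face with $\delta$ in its closure. Every face with $\delta$ in its closure has a diagram containing an affine subdiagram $\Theta$ with null vector $\delta$. The span of $\Theta$ modulo $\delta$ is $K_0$.
\end{lemma}

\begin{proof}
The hyperplanes not containing $\delta$ miss a horoball at $\delta$, because their normals have bounded norm and pair integrally with $\delta$. This gives the first statement.

By Proposition \ref{prop:basis}(ii), the orbit of $\delta$ consists of nonnegative integral combinations of simple roots. Minimizing the height makes $-\delta$ dominant. Its support is then an affine diagram $\Theta$.

Extend the diagram to that of a chamber. This chamber is invariant under the translations in the Weyl group of $\Theta$. So the normal of every hyperplane through $\delta$ is orthogonal to $\Theta$. Conversely, if $x$ is a node adjacent to $\Theta$, then $\Theta\cup\{x\}$ spans a flat. The normals of the hyperplanes containing this flat span the complement of $\Theta$ in $K\otimes\RR$.
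\end{proof}

The roots in $K_0$ therefore form the finite root system of $\Theta$, which we call the \emph{type} of $J$. The nodes of a diagram that are orthogonal to $\Theta$ map to independent roots of $\Phi$.

Let $E$ be the space of positions modulo $K_0$. The hyperplanes through $\delta$ divide $E$ into cells, which correspond to the faces with $\delta$ in their closure. The decomposition is invariant under $\Lambda$, by the Eichler transvections. Each vertex is the position of a node $x$ in a diagram $\Theta\cup\{x\}$.

\section{Cusps of type $A_m$}\label{sec:A}

For the rest of the paper we assume that $n\ge15$. In this section $J$ has type $A_m$ with $m\le5$. Put $g=m+1$, and note that $r\ge13-m$.

\subsection{Jacobi forms of negative index}

A \emph{vertex} of $J$ is an intersection $V$ of $r$ hyperplanes containing $J$ whose normals span $K_1$. It is \emph{split} if $L\cap V\to\operatorname{Hom}(J,\ZZ)$ is onto.

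Fix a vertex $V$. Lift a basis of $A_m$ to roots of $L$ in $J^\perp$, and choose an isotropic plane in $V$ that is dual to $J$ and orthogonal to these roots. An oriented basis $(e,\delta)$ of $J$ then gives Fourier--Jacobi coordinates $(\tau,\fz_0,\fz,w)$. Here $\fz_0\in K_0\otimes\CC$, $\fz\in K_1\otimes\CC$, and $V=\{\fz=0\}$. Write $q=\ee(\tau)$.

At the cusp $e$, the vertex $V$ gives a flat with a diagram $\Theta\cup\{x\}$. Let $\bar\omega_\mu$ be the fundamental weights of this diagram. The nodes $\mu\in\Theta$ correspond to the classes of $A_m'/A_m$, and we put
\[
\theta_\mu=\ee(w)\sum_{l\in\mu+A_m}q^{l^2/2}\,\ee((l,\fz_0)).
\]

Let $X=\partial/\partial f_i$, where $f_i$ has weight $k\ge1$. It lifts to a meromorphic vector field on $\cA(L)$, with poles only on $H$ and on the mirrors of roots.

\begin{lemma}\label{lem:h}
The limits $h_\mu=\lim_{\im w\to\infty}X\theta_\mu$ exist and do not depend on $\fz_0$. They are meromorphic in $(\tau,\fz)$, with poles only on hyperplanes of $H$ containing $J$. For bounded $\fz$, the $q$-expansion of $h_\mu$ has only exponents $\ge\bar\omega_\mu^2/2$. As $i$ varies, the vectors $h=(h_\mu)$ span $\CC^g$ at a general point.
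\end{lemma}

\begin{proof}
Extend $\Theta\cup\{x\}$ to a diagram of a chamber $\sigma$. Expand the coordinates of $Y_\sigma$ in $p=\ee(w)$. The leading terms are orbit sums under the stabilizer of $\delta$, so
\[
S_\alpha=S_\alpha^0(\tau,\fz)+O(p)\quad(\alpha\notin\Theta),\qquad
S_\mu=u_\mu\theta_\mu+O(p^2)\quad(\mu\in\Theta).
\]
Here $u_\mu$ is $q^{-\bar\omega_\mu^2/2}$ times the exponential of an affine function of $\fz$. The $S^0_\alpha$ have nonzero Jacobian with respect to $(\tau,\fz)$, and the $\theta_\mu$ have nonzero Jacobian with respect to $(\fz_0,w)$, because their leading exponents are independent.

Each $XS_\alpha$ is a holomorphic function of the local coordinates. Solving for the components of $X$ gives
\[
X\tau,\ X\fz=O(1),\qquad X\fz_0,\ Xw=O(p^{-1}),\qquad h_\mu=u_\mu^{-1}\,(XS_\mu)|_{p=0}.
\]
This proves the existence of $h_\mu$, and its independence of $\fz_0$, on an open set. The last assertion follows because the fields $X$ span every tangent space of $B$.

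For large $\im w$, only hyperplanes and mirrors containing $J$ are met. The Laurent coefficients of $X$ in $p$ are therefore meromorphic for all $(\tau,\fz_0,\fz)$, and these statements extend by analytic continuation. Mirrors of roots in $K_0$ cause no poles, as $h$ does not depend on $\fz_0$. Along the mirror of a root in $K_1$ that is not in $H$, the field $X$ has a simple pole whose residue is normal to the mirror. The residue is $O(1)$ because $X\fz$ is. So it contributes only $O(p)$ to $X\theta_\mu$.

Finally, $XS_\mu$ stays bounded as $\im\tau\to\infty$ with $\fz$ in a suitable fixed open set. The $q$-coefficients of $h_\mu$ are meromorphic in $\fz$, so those below the stated exponent vanish identically.
\end{proof}

We normalize indices so that the odd theta function $\vartheta(\tau,z)$ has index $z^2$. A theta function of index $az^2$ then has $a$ more zeros than poles per period.

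The field $X$ is $\Gamma$-invariant. By the theta transformation formula, $h$ transforms as a Jacobi form of weight $m/2-k$ and index $-\fz^2$, with a unitary multiplier, under a subgroup of finite index of the Jacobi group. Changing the basis of $J$ replaces $h$ by its transform under the corresponding element of $\mathrm{SL}_2(\ZZ)$, up to a unitary matrix. Changing the other choices multiplies $h$ by an exponential factor and a unitary matrix.

Suppose that $h\ne0$. Since its index is negative, $h$ has a pole on a general translate of every rational line. So the normals of its polar hyperplanes span $K_1$. Choose one polar hyperplane $F_{r-1}$ and take the leading Laurent coefficient of $h$ along it. This coefficient again has negative index, so we can repeat the process. We obtain a \emph{polar flag}
\[
F_{r-1}\supset\dots\supset F_1\supset F_0,
\]
where $F_0$ is a vertex. Let $P\ge r-1$ be the sum of the pole orders in the first $r-1$ steps.

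There is some freedom in this construction. Given $j$ independent linear forms on $K_1$, we can keep them independent on $F_j$: at each step, choose a polar normal outside their span.

\begin{lemma}\label{lem:flag}
Every polar flag ends at a split vertex. Let $\lambda$ generate the vectors of $\Lambda$ parallel to $F_1$, and let $\kappa\in K$ be a shortest vector projecting to $\lambda$. Then
\begin{equation}\label{eq:twelve}
k+P+\kappa^2\le12.
\end{equation}
Moreover, if $K=A_m\oplus\Lambda$, then $r\le10-m$.
\end{lemma}

\begin{proof}
Take $V=F_0$, and expand $h$ in homogeneous rational functions of $\fz$. The lowest term has degree $-D\le-r$. At a general value of $\fz$, this term is a nonzero modular form of weight $m/2-k-D$ that is holomorphic on the upper half-plane.

By Lemma \ref{lem:h} and \eqref{eq:dist}, its order at the cusp $e$ is at least $-1/\ell(x)^2$. Suppose that $V$ is not split. Then there is a prime $p$ such that all $e$ with $\ell(x)=1$ lie on one line of $J/pJ$. These account for at most a third of the cusps, counted with their widths. The valence formula gives
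\[
m/2-k-D\ \ge\ -12\big(\tfrac13+\tfrac23\cdot\tfrac14\big)=-6.
\]
Hence $r\le5+m/2<13-m$, a contradiction.

So $V$ is split, and we may write $L=2U\oplus K$ with $V$ at the origin. The split vertices are the points of $\Lambda\tau+\Lambda$. Write $\fz_0=(z_1,\dots,z_g)$ with $\sum z_i=0$, and introduce a further variable $u$. Then
\[
\ee(w)\prod_{i=1}^g\vartheta(\tau,z_i+u)=\sum_\mu b_\mu(\tau,u)\,\theta_\mu,
\]
where the $b_\mu$ are linearly independent theta functions of $u$. Put $\Psi=\sum b_\mu h_\mu$. This is a scalar Jacobi form on $\mathrm{SL}_2(\ZZ)$, with multiplier, of weight $g/2-k$ and index $gu^2-\fz^2$. Its lattice consists of the pairs $(d/g,\lambda')$ for which $\lambda'\in\Lambda$ lifts to a vector of $K$ whose class in $A_m'/A_m$ is $d \bmod g$.

If $\mu$ has class $d\in[0,g)$, then $b_\mu$ has $q$-order $(d-g/2)^2/(2g)$, and $\bar\omega_\mu^2=f(d)-2$. So $\Psi=O(q^{g/8-1})$. Let $\nu$ be the lowest degree in the homogeneous expansion of $\Psi$ at $(u,\fz)=(0,0)$. The valence formula gives $g/2-k+\nu\ge12(g/8-1)$, that is,
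\begin{equation}\label{eq:nu}
\nu\ge g+k-12.
\end{equation}

Let $\Psi_1$ be the leading coefficient of $\Psi$ after the first $r-1$ steps. It is a theta function on the plane spanned by $F_1$ and the $u$-axis. Its poles lie only on $\fz=0$ modulo periods, because every polar flag ends at a split vertex. If $\nu_1$ is its lowest degree at the origin, then $\nu\le\nu_1-P$.

Let $d\in[0,g)$ be the class of $\kappa$, so that $\kappa^2=f(d)+\lambda^2$. The lattice of $\Psi_1$ has the basis $(d/g,\lambda)$, $(d/g-1,\lambda)$. On the corresponding axes $l_1,l_2$ the index is $d-\kappa^2$ and $g-d-\kappa^2$ respectively.

Let $s_i$ be the order of vanishing of $\Psi_1$ along $l_i$. Restricting to a general translate of the $u$-axis shows that $s_1+s_2\le g$. Divide $\Psi_1$ by the powers of $\vartheta$ that vanish to these orders on the two axes, and restrict the quotient to $l_1$. We get a nonzero theta function of index $d-\kappa^2-s_2$ with no poles away from the origin. Its order at the origin is at most its index. Hence
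\[
\nu_1\le s_1+d-\kappa^2,\qquad\text{and similarly}\qquad \nu_1\le s_2+g-d-\kappa^2 .
\]
Adding these gives $\nu_1\le g-\kappa^2$. Together with \eqref{eq:nu}, this proves \eqref{eq:twelve}.

If $K=A_m\oplus\Lambda$, then $\Psi|_{u=0}$ is a theta function for $\Lambda$ of negative index. By Lemma \ref{lem:h}, it is nonzero for some $X$. A polar flag of this function ends at a vertex where $h$ has a term of degree at most $-r$. As above, this vertex is split, so we can translate it to the origin. Then $\nu\le-r$, and \eqref{eq:nu} gives $r\le10-m$.
\end{proof}

\subsection{Excluding small cusps}

In \eqref{eq:twelve} we have $\kappa^2\ge4$ unless $\lambda$ is a root of $\Phi$. Indeed, $K$ is even and its roots lie in $K_0$ or $K_1$.

\begin{prop}\label{prop:small}
There is no cusp of type $A_1$, $A_2$ or $A_3$. If $J$ has type $A_4$ or $A_5$ and all of its vertices are split, then $\Phi$ has rank at least $r-1$.
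\end{prop}

\begin{proof}
By \eqref{eq:twelve} we have $r\le10$. This excludes $m\le2$. For $m=3$ it forces $r=10$, and every polar flag has $P=9$ and $\lambda\in\Phi$. There are three cases.

If $\Phi$ does not span $K_1$, we can keep a linear form that vanishes on $\Phi$ nonzero on $F_1$. Then $\lambda\notin\Phi$, a contradiction.

If $\Phi$ spans and is irreducible, it is $A_{10}$ or $D_{10}$. A proper even overlattice of $A_3\oplus\Phi$ would contain a root outside both summands. So $K=A_3\oplus\Lambda$, contrary to Lemma \ref{lem:flag}.

If $\Phi$ spans and $\Phi=\Phi'\perp\Phi''$, choose nonzero linear forms vanishing on $\Phi'$ and on $\Phi''$ respectively, and keep them independent on $F_2$. The polar lines in $F_2$ are parallel to roots. So they have exactly two directions, given by orthogonal roots $\lambda'\in\Phi'$ and $\lambda''\in\Phi''$. These two roots generate the vectors of $\Lambda$ parallel to $F_2$. Otherwise $\Lambda$ would contain a nonzero vector of norm at most one, and it would lift to a root outside $K_0\cup K_1$. All polar lines pass through split vertices. So a general translate of $\CC\lambda'$ meets only one of them per period. The pole there has order at least $\lambda'^2=2$. This gives a flag with $P\ge10$, a contradiction.

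Now let $m\in\{4,5\}$, and suppose that all vertices are split and that $\Phi$ has rank at most $r-2$. We can choose $F_2$ parallel to no root. The lines of the arrangement in $F_2$ meet only at points of $\Lambda\tau+\Lambda$. So the primitive normals of any two nonparallel lines form a basis of the dual lattice. There are then at most three directions, and a general translate of one line meets at most two others per period.

A primitive vector along such a line has norm at least $4-\max f\ge5/2$. Hence one of the poles has order at least two. The resulting flag has $P\ge r$ and $\kappa^2\ge4$. Then \eqref{eq:twelve} gives $r\le7<13-m$, a contradiction.
\end{proof}

\section{The nonexistence theorem}\label{sec:final}

\subsection{Short normal vectors}

By Proposition \ref{prop:small}, no diagram contains a double edge, a triangle or a square. Edges of higher multiplicity are impossible too. A connected set of five nodes containing such an edge would span a flat of dimension five, which is isotropic by Meyer's theorem. By Lemma \ref{lem:cusp}, some diagram would then contain an affine subdiagram with at most four nodes.

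So all diagrams are simple graphs without cycles of length less than five. In particular, each has at least six nodes.

\begin{lemma}\label{lem:short}
Let $F$ be a flat of dimension $d$, and let $v\in(N\cap F)'$ be the primitive normal of a hyperplane of the induced arrangement. Then $v^2\le(d-6)/(d-5)$. In particular, if $\Delta$ is a diagram with $d$ nodes and $\Delta\setminus\{\alpha\}$ is connected, then
\begin{equation}\label{eq:short}
\omega_\alpha^2\le(d-6)/(d-5)<1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $d\ge7$, so we may assume that $v^2>1/2$. Write $v=\omega_\alpha$ as in Proposition \ref{prop:basis}(iii). The projection $\beta=\alpha-v/v^2$ has norm $2-1/v^2>0$. It is primitive in the dual lattice of $v^\perp$, since it pairs to $-1$ with a neighbour of $\alpha$.

Within $v^\perp$, the hyperplane $\beta^\perp$ is the intersection with the mirror image $(v-\alpha)^\perp$. So it belongs to the induced arrangement. By induction, $2-1/v^2\le(d-7)/(d-6)$, which is the first claim.

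For the second claim, if $\omega_\alpha^2>0$, then $\Delta\setminus\{\alpha\}$ is Lorentzian and $\omega_\alpha$ is the normal of a facet.
\end{proof}

\begin{lemma}\label{lem:middle}
For every affine subdiagram $\Theta$, all components of $\Phi$ have type $A$. Suppose that a node $x$ adjacent to $\Theta$ has level one. Then there is a diagram consisting of $\Theta$, $x$ and a simple system of $\Phi$, in which $x$ is joined to a middle node of each component of $\Phi$.
\end{lemma}

\begin{proof}
The primitive normals $v\in N'$ of the hyperplanes through $\delta$ span $K_1$ and have norm less than one. A nonzero weight of an irreducible simply laced root system has norm at least $1/2$. Its norm is less than one only if the system has type $A$ and the weight is conjugate to the first or last fundamental weight. So all components have type $A$, and each $v$ is orthogonal to all components but at most one.

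Let $\varpi$ be the sum of a middle fundamental weight of each component. Let $\Pi\subset E$ be the convex hull of the points $\pos x+w\varpi-\varpi$, for $w\in W(\Phi)$. Each $v$ takes at most two values on these points, and they are consecutive integers. So the relative interior of $\Pi$ lies in one cell, and $\pos x$ is a vertex of that cell. Let $\sigma$ be the corresponding face.

The reflections of $W(\Phi)$ about the centre of $\Pi$ are reflections in roots of $N$. They therefore lie in $W_\sigma$. Extend $\Theta\cup\{x\}$ to a diagram of $\sigma$. The nodes orthogonal to $\Theta$ generate all roots of $W_\sigma$ orthogonal to $\Theta$. So they form a simple system of $\Phi$, with mirrors through the centre of $\Pi$. The orbit of $x$ under their Weyl group gives the vertices of $\Pi$, so $x$ is joined to them as stated.
\end{proof}

In this situation let $s$ be the rank of $\Phi$, let $b$ be its number of components, and put
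\[
\rho=\varpi^2=\sum_{A_j\subset\Phi}\frac{\lfloor(j+1)^2/4\rfloor}{j+1}\ \ge\ \frac s4+\frac b6,
\]
where the sum runs over the components. Let $\nu$ be the neighbour of $x$ in $\Theta$. For $\mu\ne\nu$ with $\Theta\setminus\{\mu\}$ connected, \eqref{eq:dist} and \eqref{eq:short} give
\begin{equation}\label{eq:hole}
t_\mu^2\big(|\xi_\mu-\xi_\nu|^2+\rho-2\big)\ \le\ \frac{m+s-4}{m+s-3}\ <\ 1 .
\end{equation}
For the types $D_m$, $E_6$, $E_7$ we can take $t_\mu=1$ and $|\xi_\mu-\xi_\nu|^2=m/4$, $4/3$, $3/2$ respectively. For $E_8$ we take the leaf of mark three, with $|\xi_\mu-\xi_\nu|^2=8/9$, and obtain $\rho<11/9$. Therefore, for a cusp of type $D$ or $E$ with a node of level one,
\begin{equation}\label{eq:eleven}
m+s\le11,\quad\text{unless the type is $E_8$ and $\Phi=A_4$.}
\end{equation}

\subsection{Cycles}

\begin{prop}\label{prop:tree}
Every diagram is a tree.
\end{prop}

\begin{proof}
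Let $\Theta$ be a cycle of minimal length $g\ge5$ among all diagrams. A node adjacent to a cycle of this length has level one, since otherwise there would be a shorter cycle. This holds for every basis of $J$, so all vertices of $J$ are split. Also $r\ge14-g$.

Apply \eqref{eq:hole} with $\mu$ opposite to $\nu$. It gives $f(\lfloor g/2\rfloor)+\rho<3$, so $g\le11$. It also gives the following bounds:
\[
\begin{array}{c|ccccccc}
g&5&6&7&8&9&10&11\\ \hline
s\le&6&4&3&2&1&0&0
\end{array}
\]
For the pairs $(g,\Phi)=(7,A_4)$ and $(9,A_2)$ we need the sharper bound in \eqref{eq:hole}: the left side is $32/35$ or $8/9$, and both exceed $6/7$.

The cases $g=5,6$ now contradict Proposition \ref{prop:small}. So let $g\ge7$. Two nodes adjacent to $\Theta$ are then never joined, again by the minimality of $g$.

If $g=10$ or $11$, a diagram of a chamber containing $\Theta$ has at least $15-g$ nodes adjacent to $\Theta$. Two of them, $x$ and $x'$, are attached $d\le2$ steps apart. Their positions in $E$ have squared distance $4-f(d)$. Choose $\mu$ on the long arc, $a$ and $a'$ steps from the two points of attachment, with $a+a'=g-d$ and $|a-a'|\le1$. Average \eqref{eq:dist} over $x$ and $x'$. In the diagram $\Theta\cup\{x,x'\}$ this gives
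\[
\omega_\mu^2\ \ge\ \frac{f(a)+f(a')}2+\frac{4-f(d)}4-2\ \ge\ 1,
\]
contrary to \eqref{eq:short}.

If $7\le g\le9$, then $r-s\ge4$. Intersect $s$ hyperplanes whose normals are independent on the span of $\Phi$, and then further hyperplanes if necessary. We obtain a four-dimensional flat of $E$ parallel to no root. Each open cell in it has a diagram consisting of $\Theta$ and five leaves $y_0,\dots,y_4$. The cell is the simplex with vertices $\pos y_i$, and its barycentric coordinates are the $\omega_i=\omega_{y_i}$. By invariance under $\Lambda$, all integral level sets of the $\omega_i$ belong to the arrangement.

Crossing the facet $\omega_i=0$ replaces $y_i$ by a leaf $y_i'$. The vector $c=y_i+y_i'$ is an integral combination of the remaining nodes. Its coefficient at $y_j$ is $(\omega_j,y_i')\in\{0,1\}$, and these coefficients add up to $\ell(c)=2$. Call the two indices $j$ with coefficient one the \emph{partners} of $i$.

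If $j$ is a partner of $i$, then $\omega_i+\omega_j=0$ is a wall of the new cell. This hyperplane would cut the cell across $\omega_j=0$ unless $i$ is also a partner of $j$. So the partner relation is symmetric, and it forms a pentagon.

Let $\nu_j\in\Theta$ be the neighbour of $y_j$. For $j\neq i$, the equation $(c,y_j)=0$ shows that $c_{\nu_j}=2$ if $j$ is a partner of $i$, and $c_{\nu_j}=0$ otherwise. Pair $c$ with the nodes of $\Theta$. The second difference of $\mu\mapsto c_\mu$ is then a sum of four terms: $+1$ at the neighbours of $y_i$ and $y_i'$, and $-1$ at the neighbours of the two partners. So the first differences lie in an interval of length two. They sum to zero, and hence lie in $\{-1,0,1\}$.

It follows that $\nu_j$ and $\nu_{j'}$ are at least two steps apart whenever $j$ is a partner of some $i\ne j'$ and $j'$ is not. In a pentagon this covers every pair $j\ne j'$. Hence $g\ge10$, a contradiction.
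\end{proof}

\subsection{Trees}

We first record a positivity statement. Let $\Delta$ be a diagram and let $z$ lie in its span. Then
\begin{equation}\label{eq:pos}
\text{if $-z$ is dominant, $z^2\le0$, and $z_\alpha\ge0$ whenever $(z,\alpha)\neq0$, then all $z_\alpha\ge0$.}
\end{equation}
To see this, write $z=z_+-z_-$ with nonnegative coefficients and disjoint supports. Then $(z,z_-)=0$ and $z_-^2=(z_+,z_-)\le0$. Nonzero orthogonal vectors of nonpositive norm are proportional, so $z_-=0$ or $z=-z_-$. In the second case, pairing with a vector $y$ as in Section 2.3 gives $z=0$.

In particular, if $\omega_j^2\le0$, then $(\omega_j,\omega_{j'})\le0$ for all nodes $j'$.

The \emph{shape} of an affine subdiagram is the list of the levels of the nodes adjacent to it.

\begin{lemma}\label{lem:wall}
Let $\Delta$ be a diagram of a chamber, and let $\alpha$ be a leaf such that $\Delta'=\Delta\setminus\{\alpha\}$ is Lorentzian. Let $\Delta'\cup\{\alpha'\}$ be the diagram of the chamber on the other side of $\omega_\alpha^\perp$, and put $c=\alpha+\alpha'\in\ZZ\Delta'$. Then one of the following holds.
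\begin{itemize}
\item[(a)] All coefficients of $c$ in $\Delta'$ are positive.
\item[(b)] $\Delta$ has an affine subdiagram of shape $(1)$ or $(1,1)$, or one of shape $(2)$ whose adjacent node is joined to $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Both diagrams are trees, so $\alpha$ and $\alpha'$ have single neighbours $j,j'\in\Delta'$. Below, fundamental weights refer to $\Delta'$. The projections of $\alpha,\alpha'$ to the wall are $-\omega_j,-\omega_{j'}$. So $c=-\omega_j-\omega_{j'}$, and $\omega_j^2=\omega_{j'}^2<1$ by Lemma \ref{lem:short}. Pairing $c$ with $\alpha$ and with $\alpha'$ gives
\[
c_j=c_{j'}=-c^2/2.
\]

We claim that $c^2\le2$. This is clear if $(\omega_j,\omega_{j'})\le0$. Otherwise both weights have positive norm, so $\Delta'\setminus\{j\}$ and $\Delta'\setminus\{j'\}$ have Lorentzian components. Each of the two weights is then nonnegative on the facet and vanishes on one of its faces. So $\omega_j-\omega_{j'}$ is orthogonal to a vector of $C$ and has nonnegative norm. This gives $c^2\le4\omega_j^2<4$.

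Suppose that $c^2\le0$. By \eqref{eq:pos}, the coefficients of $c$ are nonnegative. A node that lies outside the support of $c$ but is adjacent to it pairs negatively with $c$, so it is $j$ or $j'$. If $c^2<0$, then $j$ and $j'$ lie in the support, and (a) holds. If $c^2=0$, then $c$ is a multiple of the null vector of an affine subdiagram, whose adjacent nodes are $j$ and $j'$. Then (b) holds.

For $c^2=2$ we prove the following statement by induction on the size of a diagram $\Delta'$. \emph{If $\omega_j^2,\omega_{j'}^2<1$ and $c=-\omega_j-\omega_{j'}$ is a root, then $\Delta'$ has an affine subdiagram of shape $(1)$ containing neither $j$ nor $j'$.}

Here $(\omega_j,\omega_{j'})>0$, so both norms lie in $(0,1)$. The integer $c_j=-1-(\omega_j^2-\omega_{j'}^2)/2$ is therefore $-1$, and likewise $c_{j'}=-1$. The graph $\Delta'\setminus\{j\}$ has one Lorentzian component. Its other components are finite, and they have type $A$ by Lemma \ref{lem:middle}.

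After interchanging $j$ and $j'$ if necessary, none of these finite components contains $j'$. On such a component, $-c$ would restrict to a fundamental weight lying in the root lattice. This is impossible in type $A$. So $j$ is a leaf, with a neighbour $i$ say, and $\Delta''=\Delta'\setminus\{j\}$ is Lorentzian.

Consider $c+j\in\ZZ\Delta''$. If $j\ne j'$, this is a root equal to $-\omega''_i-\omega''_{j'}$, in terms of the fundamental weights of $\Delta''$. Their norms are $2-1/\omega_j^2<1$ and at most $\omega_{j'}^2<1$, so the induction hypothesis applies. If $j=j'$, then $c+j=-\omega_i''$ is isotropic. By \eqref{eq:pos} it is the null vector of an affine subdiagram, whose only adjacent node is $i$, of level one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
We continue to assume that $n\ge15$.

\emph{Shapes $(1)$ and $(1,1)$ do not occur in the diagram of a chamber.} If one did, we would have $n\le(m+1)+2+s$. By \eqref{eq:eleven}, this leaves only $n=15$, with the diagram consisting of $\widetilde E_8$, two nodes $x,x'$ joined to its node of mark one, and a path $A_4$ attached to $x$.

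This diagram contains $\widetilde D_9$, with $x$ and $x'$ as two of its leaves. The neighbour of $x$ in $A_4$ has level one with respect to $\widetilde D_9$, and the other three nodes of $A_4$ are orthogonal to $\widetilde D_9$. So this cusp has $m+s\ge12$, contrary to \eqref{eq:eleven}.

\emph{Shape $(2)$ occurs.} Choose an affine subdiagram $\Theta$ with the fewest nodes among all diagrams. Inspection of the affine trees shows that it has at most nine nodes, and that adjacent nodes always have level at most two. Indeed, a node attached to $\widetilde D_m$ with $m\ge9$, or attached at a mark greater than two, creates a smaller affine subdiagram.

Let $\Delta\supset\Theta$ be a diagram of a chamber, and let $\alpha$ be a leaf at maximal distance from $\Theta$. Apply Lemma \ref{lem:wall}. In case (b) we get a subdiagram of shape $(2)$. In case (a), pairing $c$ with $\delta$ gives
\begin{equation}\label{eq:levels}
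\sum_y\ell(y)\,c_y=\ell(\alpha)+\ell(\alpha'),
\end{equation}
where $y$ runs over the nodes of $\Delta\setminus\{\alpha\}$ adjacent to $\Theta$. If $\alpha$ is adjacent to $\Theta$, then so is every node outside $\Theta$, and \eqref{eq:levels} gives $n\le9+1+4=14$. Hence $\ell(\alpha)=0$. The levels of the adjacent nodes then add up to at most two, so $\Theta$ has shape $(2)$.

In either case, $\Delta$ consists of an affine subdiagram $\Theta_1$, a node $x$ of level two, and some paths attached to $x$. Moreover, either $\Theta_1=\Theta$, or one of the paths is a single node.

\emph{Every path is a single node.} Suppose that some path has $a\ge2$ nodes. Apply Lemma \ref{lem:wall} to an end $\alpha$ of this path that is a leaf of $\Delta$, and let $j$ be its neighbour. Removing $j$ leaves the Lorentzian diagram $\Theta_1\cup\{x\}$ intact. So $j$ is not the node adjacent to a subdiagram of shape $(2)$, and (a) holds.

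Now \eqref{eq:levels}, applied to $\Theta_1$, reads $2c_x=\ell(\alpha')$. In particular $\alpha'$ is attached to $\Theta_1$. On the remaining $A_{a-1}$ of the path, $c$ therefore equals $c_x\varpi_i-\varpi_j$. Here the $\varpi$ are the fundamental weights of $A_{a-1}$, the node $i$ is the neighbour of $x$, and $j$ is an end. Hence
\[
1\le c_j\le(c_x-1)(a-1)/a.
\]
So $c_x\ge3$ and $\ell(\alpha')\ge6$. This is impossible if $\Theta_1=\Theta$. Otherwise some path is a single node $y$, and $(c,y)=0$ gives $c_x=2c_y$. Then $c_x\ge4$ and $\ell(\alpha')\ge8$, which exceeds every mark.

\emph{Conclusion.} So $\Delta$ consists of $\Theta_1$, the node $x$ attached at a node $\nu$ of mark two, and $s'$ leaves joined to $x$. Thus $n=m+2+s'$. For a leaf $\mu\ne\nu$ of $\Theta_1$, \eqref{eq:dist} and \eqref{eq:short} give
\[
t_\mu^2\big(|\xi_\mu-\xi_\nu|^2+s'/8-1/2\big)<1 .
\]
With one exception, there is a leaf $\mu$ of mark one with $|\xi_\mu-\xi_\nu|^2\ge m/8$:
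\begin{itemize}
\item for $D_m$, the values $i/4$ and $(m-i)/4$ both occur, for some $i$;
\item for $E_6$, the value $5/6$ occurs;
\item for $E_7$, the value $1$ or $7/8$ occurs;
\item for $E_8$, the value is $1$ if $\nu$ is a leaf.
\end{itemize}
In these cases $m+s'<12$. The exception is $E_8$ with $\nu$ next to the node of mark one. There the leaf of mark two has $|\xi_\mu-\xi_\nu|^2=1/2$, so $s'\le1$. In every case $n\le13$. This contradiction proves the theorem.
\end{proof}

\end{document}
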